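\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\SRev}{\mathrm{SRev}}
\newcommand{\Static}{\mathrm{Static}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Flow}{\mathrm{Flow}}
\newcommand{\Body}{\mathrm{Body}}
\newcommand{\Bank}{\textsc{Bank}}

\begin{document}

\title{Non-Clairvoyant Combinatorial Auctions are Approximately Optimal for Subadditive Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller runs a combinatorial auction in each of many periods, and every buyer draws a fresh private valuation for each auction. Linking the auctions can raise revenue by an unbounded factor, even under ex-post individual rationality, but the optimal way to link them depends on the priors of all future periods. A mechanism is \emph{non-clairvoyant} if it never uses those priors. Such mechanisms are known to earn a constant fraction of the optimal revenue when there is one buyer, or one item per period. The case of many buyers and many items has remained open.

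We show that a constant fraction is attainable for any number of buyers, items and periods whenever valuations are subadditive, with arbitrary correlation across the items of a period. The approximation ratio is $99$ for subadditive valuations, $19$ for XOS valuations and $4$ for gross substitutes. For general valuations no constant is possible: the best ratio with $n$ buyers is $\ln n\pm O(\log\log n)$. The proof treats the unknown future value of each buyer's bank account as the move of an adversary. A prophet inequality and minimax duality then give one auction per period that is good against every such move.
\end{abstract}

\section{Introduction}

Dynamic mechanisms are the natural tool for selling a stream of goods to the same buyers, as an advertising platform does. They have a large literature \citep{athey2013,pavan2014,pppr2016,adh2016,mptz2016}, surveyed by \citet{bv2019}. When values are redrawn in every period, linking the periods can beat the best sequence of separate auctions by an unbounded factor. This remains true if no buyer may ever end up with negative utility \citep{pppr2016}.

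We study a seller who offers a set of items in each period. At the start of the period each buyer draws a valuation over bundles of those items. The draws are independent across buyers and periods, but one buyer's values for the items of one period may be correlated in any way. The seller maximizes revenue subject to \emph{dynamic incentive compatibility} and \emph{ex-post individual rationality}.

The optimal mechanism is found by backward induction, so today's auction depends on forecasts of every later market. Those forecasts are rarely available, and the seller and the buyers would also have to agree on them. For this reason \citet{mptz2020} introduced \emph{non-clairvoyant} mechanisms, which learn the priors of a period only when that period begins. The benchmark is still the optimal mechanism that knows all the priors in advance.

Constant approximations are known in two special cases. With one buyer and many items per period, the ratio $3$ is attainable \citep{mptz2016}. With many buyers and one item per period, the ratio $5$ is attainable, and no ratio below $2$ is \citep{mptz2020}. Later work added robustness to estimation errors \citep{dlm2019} and budgets \citep{dmz2021}. To our knowledge, no guarantee was known with many buyers and many items. The new difficulty is that a dynamic mechanism earns its extra revenue by granting utility now and collecting it later. When buyers compete for bundles, the seller must decide whom to favor before knowing from whom she will be able to collect.

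In this paper, we determine when this difficulty costs only a constant factor. For subadditive valuations it always does: a non-clairvoyant mechanism is a $99$-approximation, and the ratio drops to $19$ for XOS valuations. Both follow from one reduction. If the welfare problem of a single period has a prophet inequality with ratio $\alpha$ against the ex-ante benchmark, then there is a non-clairvoyant mechanism with ratio $1+2(1+\alpha)^2$. The reduction applies to both dominant-strategy and Bayesian incentives. For gross substitutes and dominant strategies we obtain the ratio $4$, which improves the published ratio $5$ even for one item. For general valuations we show that the best ratio is $\ln n\pm O(\log\log n)$, and the lower bound needs only two periods and single-minded buyers.\footnote{These are results about information. We do not claim polynomial running time, and we do not claim that the three constants are tight.}

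\paragraph{Techniques}
The argument has two parts. The first builds on the description of optimal dynamic auctions by \citet{mptz2018}. They show that the optimal auction of a period maximizes current revenue plus a concave continuation value of the buyers' bank balances. By duality it is a virtual welfare maximizer, with weights given by the marginal values of those balances. A non-clairvoyant seller does not know the continuation values, so we let an adversary choose them. We ask for one truthful auction, called a \emph{cover}, whose revenue plus continuation value is large for every choice. A queueing argument shows that running covers through a bank account recovers a constant fraction of the clairvoyant revenue.

The second part constructs covers. By the minimax theorem it suffices to answer one known choice of continuation values. We turn that choice into an online allocation problem with capped valuations and post the prices given by its Bellman equation. Such prices were used to implement prophet inequalities by \citet{bhkko2024}. Here they are computed for the capped valuations and offered to the real buyers, which makes revenue plus capped utility at least the online welfare. The prophet inequality for subadditive valuations is due to \citet{cc2023}. Turning utility into revenue through entry fees is also a standard step in static multi-item auctions \citep{yao2015,cm2016,cz2017}, where it relies on independence across items.

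\section{Preliminaries}\label{sec:prelim}

There are $n$ buyers and $T$ periods. Subscripts index buyers and superscripts index periods; we drop superscripts when one period is in view. Each period is described by a \emph{stage}, which consists of:
\begin{itemize}\itemsep0em
\item a finite set $A_i$ of outcomes for each buyer $i$, containing a null outcome $\varnothing$;
\item a nonempty feasible set $X\subseteq A_1\times\dots\times A_n$ that is \emph{downward closed}, meaning that replacing any coordinate by $\varnothing$ preserves feasibility;
\item a finite set of types $v_i:A_i\to\R_+$ with $v_i(\varnothing)=0$, and a prior $F_i$ on that set.
\end{itemize}
Types are independent across buyers and periods, and extend linearly to lotteries. In a \emph{combinatorial auction}, $A_i$ is the set of bundles of $m$ items, $X$ is the set of tuples of disjoint bundles, and valuations are monotone. A valuation is \emph{subadditive} if $v(S\cup S')\le v(S)+v(S')$, and \emph{XOS} if it is a maximum of nonnegative additive functions.

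Period $t$ proceeds as follows:
\begin{enumerate}\itemsep0em
\item the stage of period $t$ is announced;
\item each buyer $i$ learns $v_i^t\sim F_i^t$ and reports a type;
\item the seller chooses a lottery $x^t$ over $X^t$ and payments $p^t\in\R^n$, as functions of all reports so far.
\end{enumerate}
When all reports are truthful, the total utility of buyer $i$ is
\[
U_i(v)=\sum_{t=1}^T\big(v_i^t(x_i^t(v^{1..t}))-p_i^t(v^{1..t})\big).
\]

\subsection{Dynamic Incentive Compatibility}

We treat two regimes at once. In the \emph{dominant} regime, let $\omega_i=v_{-i}^{1..T}$ be the types of the other buyers in all periods. In the \emph{Bayesian} regime, let $\omega_i$ be empty. Write $\E_i^t$ for the expectation over all types other than $v_i^{1..t}$ and $\omega_i$. By independence, this is defined even when the fixed types have probability zero.

Let $U_i(v;t,\hat v)$ be the total utility of buyer $i$ when all reports are truthful, except that he reports $\hat v$ in period $t$. We require, for all $i$, $t$, $v_i^{1..t}$, $\omega_i$ and $\hat v$,
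\begin{equation}\label{eq:dic}\tag{DIC}
\E_i^t[U_i(v)]\ \ge\ \E_i^t[U_i(v;t,\hat v)].
\end{equation}
By backward induction this also rules out deviations in several periods. The dominant version is the notion of \citet{mptz2018}, and it implies the Bayesian version.

\subsection{Ex-Post Individual Rationality}

The participation constraint is
\begin{equation}\label{eq:ir}\tag{eP-IR}
U_i(v)\ge0\qquad\text{for all $i$ and all $v$.}
\end{equation}
Let $\OPT$ be the largest expected revenue of a mechanism that satisfies \eqref{eq:dic} and \eqref{eq:ir} and may depend on all $T$ stages. A one-period mechanism is \emph{truthful} if it satisfies both constraints and its payments are nonnegative. Let $\SRev^t$ be the largest revenue of a truthful mechanism for stage $t$, and let $\Static=\sum_t\SRev^t$. All three quantities depend on the regime.

\subsection{Non-Clairvoyant Bank Account Mechanisms}

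A mechanism is \emph{non-clairvoyant} if $x^t$ and $p^t$ depend only on the stages and reports of periods $1,\dots,t$, and it satisfies \eqref{eq:dic} and \eqref{eq:ir} for every sequence of stages. It is a \emph{$K$-approximation} if its revenue is always at least $\OPT/K$.

We use the three-part design of \citet{mptz2016,mptz2020}: one part earns static revenue, one fills the buyers' accounts, and one spends them. Fix $f\in(0,1/2)$. For each stage choose a truthful mechanism $S^t$, and a \emph{base auction} $M^t$ that is truthful in the dominant regime. Both depend on that stage only. Let $u_i^t(v^t)$ be the utility of buyer $i$ in $M^t$, and let $\bar u_i^t(v_{-i}^t)$ be its expectation over $v_i^t$.

The mechanism $\Bank(S,M,f)$ keeps a balance $b_i$ for each buyer, initially $0$. Given the reports of period $t$, it does the following.
\begin{enumerate}\itemsep0em
\item With probability $1-2f$ it runs $S^t$, and with probability $f$ it runs $M^t$.
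\item With the remaining probability $f$ it runs $M^t$, but keeps the outcome and payment of buyer $i$ only with probability $\theta_i=\min\{1,b_i/\bar u_i^t\}$. Otherwise he gets $\varnothing$ for free. We set $\theta_i=1$ if $\bar u_i^t=0$.
\item In all cases it charges buyer $i$ the fee $f\min\{b_i,\bar u_i^t\}$, and then sets $b_i\leftarrow b_i-\min\{b_i,\bar u_i^t\}+u_i^t$.
\end{enumerate}

The fees are the throughput of a queue. For deposits $a\in\R_+^T$ and capacities $c\in\R_+^T$, define
\[
\Flow(a,c)=\min_{\tau\in[T]}\Big(\sum_{t<\tau}a^t+\sum_{t>\tau}c^t\Big).
\]
We call the expression in parentheses the \emph{cut} at $\tau$. Define the \emph{balance} $B$ and the \emph{unused future capacity} $D$ of the pair $(a,c)$ by $B^0=D^{T+1}=0$ and
\[
B^t=B^{t-1}-\min\{B^{t-1},c^t\}+a^t,\qquad
D^t=D^{t+1}-\min\{D^{t+1},a^t\}+c^t .
\]

\begin{lemma}\label{lem:flow}
We have $\Flow(a,c)=\sum_t\min\{c^t,B^{t-1}\}=\sum_t\min\{a^t,D^{t+1}\}$. Moreover, for all $\hat a,\hat c\in\R_+^T$,
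\begin{align*}
\Flow(a,\hat c)&\le\Flow(a,c)+\textstyle\sum_t\min\{\hat c^t,B^{t-1}\},\\
\Flow(\hat a,c)&\le\Flow(a,c)+\textstyle\sum_t\min\{\hat a^t,D^{t+1}\}.
\end{align*}
\end{lemma}

Given the base auctions, write $u_i=(u_i^t(v^t))_t$ and $\bar u_i=(\bar u_i^t(v^t_{-i}))_t$, and let
\[
R=\sum_t\Rev(M^t),\qquad Q=\sum_i\E[\Flow(u_i,\bar u_i)].
\]

\begin{lemma}\label{lem:bank}
$\Bank(S,M,f)$ is non-clairvoyant in any regime in which all $S^t$ are truthful. Its revenue is at least $(1-2f)\sum_t\Rev(S^t)+f(R+Q)$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:prelim}. What remains is to choose the base auctions.

\section{The Structure of Approximately Optimal Mechanisms}\label{sec:main}

This section shows that good base auctions exist whenever the stages admit a prophet inequality. An \emph{allocation rule} for a stage is a random outcome $y\in X$ that is jointly distributed with the type profile $v\sim F_1\times\dots\times F_n$. It need not be truthful. We write $Y_i=v_i(y_i)$ for the realized value of buyer $i$.

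\begin{definition}[Prophet constant]\label{def:prophet}
A stage has \emph{prophet constant} $\alpha$ if the following holds for every allocation rule $y$. Draw the pairs $(v_i,y_i)$ independently, each from its marginal distribution under $y$, and reveal them in the order $1,\dots,n$. Then some online algorithm, which picks $z_i\in A_i$ on seeing the $i$-th pair and ends with $z\in X$, achieves
\[
\sum_i\E[\min\{v_i(z_i),Y_i\}]\ \ge\ \frac1\alpha\sum_i\E[Y_i].
\]
\end{definition}

This is an ex-ante prophet inequality for the valuations capped at $Y_i$. It involves no incentives and only one period.

\begin{theorem}[Informal]
If all stages have a bounded prophet constant, then a non-clairvoyant bank account mechanism earns a constant fraction of the optimal revenue.
\end{theorem}

The formal version is Theorem~\ref{thm:formal}. We first bound $\OPT$ by a flow, then construct the base auctions, and finally compare the two flows.

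\subsection{Bounding the clairvoyant revenue}

Fix any mechanism $(x,p)$ that satisfies \eqref{eq:dic} and \eqref{eq:ir}, and define
\begin{equation}\label{eq:ac}
a_i^t=\E_i^t[v_i^t(x_i^t)],\qquad c_i^t=\E_i^{t-1}[v_i^t(x_i^t)].
\end{equation}
These are the values that buyer $i$ expects from period $t$ after and before he learns $v_i^t$. Both depend only on $v^{1..t}$. The next lemma adapts the promised-utility arguments of \citet{adh2016} and \citet{mptz2016} to our setting.

\begin{lemma}\label{lem:upper}
The revenue of $(x,p)$ is at most $\Static+\sum_i\E[\Flow(a_i,c_i)]$.
\end{lemma}

\begin{proof}
Fix a buyer $i$ and let $b^t=\E_i^t[U_i]$. By \eqref{eq:ir}, $b^t\ge0$.

Fix $t$, $v_i^{1..t-1}$ and $\omega_i$, and view $b^t$ and $a_i^t$ as functions of the current type $\nu$. Let $L(\nu)$ be the lottery that buyer $i$ receives in period $t$ on reporting $\nu$, averaged as in $\E_i^t$. Thus $a_i^t(\nu)=\nu(L(\nu))$. Define
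\[
d^t(\nu)=b^t(\nu)-\min_{\nu'}b^t(\nu'),\qquad q^t(\nu)=a_i^t(\nu)-d^t(\nu).
\]
Constraint \eqref{eq:dic} says that $b^t(\nu)\ge b^t(\nu')+\nu(L(\nu'))-\nu'(L(\nu'))$. Equivalently,
\begin{equation}\label{eq:staticic}
d^t(\nu)=\nu(L(\nu))-q^t(\nu)\ \ge\ \nu(L(\nu'))-q^t(\nu').
\end{equation}
Taking $\nu$ with $d^t(\nu)=0$ shows that $q^t\ge0$. Hence $0\le d^t,q^t\le a_i^t$.

Write $q_i^t$ for this quantity for buyer $i$, and consider the following mechanism for stage $t$. It samples the types of all other periods as internal coins and implements $x^t$. It charges each buyer the fraction $q_i^t/a_i^t$ of his reported value for his lottery, or nothing if $a_i^t=0$. The fraction lies in $[0,1]$, and the expected payment under $\E_i^t$ is $q_i^t$. By \eqref{eq:staticic} the mechanism is truthful, so $\sum_i\E[q_i^t]\le\SRev^t$.

Return to buyer $i$ and let $s^t=\E_i^{t-1}[d^t]=b^{t-1}-\min_{\nu'}b^t(\nu')$. Then $s^t\le b^{t-1}$, $s^t\le c_i^t$, and $b^t=b^{t-1}+d^t-s^t$. For every $\tau$,
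\[
b^0=b^{\tau-1}+\sum_{t<\tau}(s^t-d^t)\ \ge\ \sum_{t\le\tau}s^t-\sum_{t<\tau}d^t .
\]
Therefore $\sum_ts^t-b^0\le\sum_{t<\tau}d^t+\sum_{t>\tau}s^t$ for every $\tau$, which gives $\sum_ts^t-b^0\le\Flow(a_i,c_i)$. The expected payment of buyer $i$ is
\[
\E\Big[\sum_ta_i^t-b^0\Big]=\sum_t\E[q_i^t]+\E\Big[\sum_ts^t-b^0\Big].
\]
Summing over the buyers proves the lemma.
\end{proof}

\subsection{Duality, prices, and covers}

By Lemma~\ref{lem:flow}, a deposit $u$ is worth $\min\{u,D\}$ to the seller, where $D$ is the capacity that the future leaves unused. This is the concave continuation value of the account, and she does not know it. The base auction should therefore do well for all caps at once. Caps above what the benchmark gives a buyer are irrelevant, which leads to the following definition.

\begin{definition}[Cover]\label{def:cover}
Let $M$ be a mechanism for a stage that is truthful in the dominant regime, with utilities $u_i$. It is an \emph{$\alpha$-cover} if, for every allocation rule $y$,
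\begin{equation}\label{eq:cover}
\sum_i\E[Y_i]\ \le\ \alpha\Big(\Rev(M)+\sum_i\E\big[\min\{Y_i,\,u_i(v_i,v'_{-i})\}\big]\Big),
\end{equation}
where $v'$ is a type profile drawn from the priors independently of $(v,y)$.
\end{definition}

\begin{lemma}\label{lem:cover}
A stage with prophet constant $\alpha$ has an $\alpha$-cover.
\end{lemma}

\begin{proof}
We first satisfy \eqref{eq:cover} for one fixed $y$. Call a prefix $z=(z_1,\dots,z_{i-1})$ feasible if padding it with $\varnothing$ gives a point of $X$. Let $J_{n+1}=0$, and for feasible prefixes let
\[
J_i(z)=\E_{(v_i,y_i)}\Big[\max_{z_i:\,(z,z_i)\text{ feasible}}\big(\min\{v_i(z_i),Y_i\}+J_{i+1}(z,z_i)\big)\Big].
\]
Then $J_1$ is the optimal value of the online problem in Definition~\ref{def:prophet}, so $\alpha J_1\ge\sum_i\E[Y_i]$.

Now visit the real buyers in order. After the prefix $z$, offer buyer $i$ every feasible $z_i$ at the price
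\[
\pi_i(z_i\mid z)=J_{i+1}(z,\varnothing)-J_{i+1}(z,z_i),
\]
and give him a best option for his reported, uncapped valuation. The null outcome is free. Prices are nonnegative, because by downward closure any continuation that is feasible after $z_i$ is also feasible after $\varnothing$. The menu does not depend on his own report, so the mechanism is truthful in the dominant regime.

Run it on $v'$. Let $z$ be the prefix that buyer $i$ faces, which depends only on $v'_{-i}$. Since prices are nonnegative,
\begin{align*}
J_i(z)-J_{i+1}(z,\varnothing)
&=\E_{(v_i,y_i)}\Big[\max_{z_i}\big(\min\{v_i(z_i),Y_i\}-\pi_i(z_i\mid z)\big)\Big]\\
&\le\E_{(v_i,y_i)}\big[\min\{Y_i,u_i(v_i,v'_{-i})\}\big].
\end{align*}
If the type $v_i'$ picks $z_i$, he pays exactly $J_{i+1}(z,\varnothing)-J_{i+1}(z,z_i)$. Add this identity to the inequality and sum over $i$. The $J$ terms telescope to $J_1$, and averaging over $v'$ gives \eqref{eq:cover} for this $y$.

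Finally, let $G(M,y)$ be the right side of \eqref{eq:cover} minus the left side. Mechanisms that are truthful in the dominant regime form a compact polytope, and so do the joint distributions of $(v,y)$. The function $G$ is continuous, concave in $M$, and linear in the distribution of $(v,y)$. By the minimax theorem,
\[
\max_M\min_yG(M,y)=\min_y\max_MG(M,y)\ge0. \qedhere
\]
\end{proof}

The cover solves a linear program whose data is the current stage, so it uses no forecast.

\subsection{Comparing the flows across the periods}

The benchmark is adaptive: it can create capacity for exactly those buyers to whom it gave deposits. Deposits and capacities are also complements, so we cannot replace both in one step. We replace the capacities going forward in time and then the deposits going backward. With one side fixed, each step resembles the analysis of greedy allocation for submodular valuations \citep{lln2006}.

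\begin{lemma}\label{lem:compare}
If every base auction $M^t$ is an $\alpha$-cover, then
\[
\sum_i\E[\Flow(a_i,c_i)]\ \le\ (1+\alpha)^2Q+\alpha(2+\alpha)R .
\]
\end{lemma}

\begin{proof}
Let $w=w^{1..T}$ be an independent copy of the whole type sequence $v$. Put $\tilde a_i^t=u_i^t(w^t)$ and $\tilde c_i^t=\bar u_i^t(w^t_{-i})$, so that $Q=\sum_i\E[\Flow(\tilde a_i,\tilde c_i)]$. In both steps we \emph{thin} the benchmark in period $t$: we draw an outcome from $x^t(v^{1..t})$, keep its $i$-th coordinate with some probability $\kappa_i$, and otherwise replace it by $\varnothing$. The result $y$ is feasible by downward closure. A ratio with denominator zero is read as $1$.

\paragraph{Capacities}
Let $B_i$ be the balance of the pair $(a_i,\tilde c_i)$. Fix $t$ and thin with $\kappa_i=\min\{1,B_i^{t-1}/c_i^t\}$. The pair $(v^t,y)$ is independent of $w^t$, so \eqref{eq:cover} applies with $v'=w^t$.

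Condition on $\mathcal H_i=(v_i^{1..t-1},\omega_i,w)$, which determines $B_i^{t-1}$, $c_i^t$ and $\tilde c_i^t$. Then
\[
\E[Y_i\mid\mathcal H_i]=\kappa_ic_i^t=\min\{c_i^t,B_i^{t-1}\},\qquad
\E[u_i^t(v_i^t,w^t_{-i})\mid\mathcal H_i]=\tilde c_i^t .
\]
The expectation of a minimum is at most the minimum of the expectations. Hence \eqref{eq:cover} gives
\[
\sum_i\E[\min\{c_i^t,B_i^{t-1}\}]\le\alpha\Big(\Rev(M^t)+\sum_i\E[\min\{\tilde c_i^t,B_i^{t-1}\}]\Big).
\]
Summing over $t$ and using Lemma~\ref{lem:flow} on both sides,
\begin{equation}\label{eq:step1}
\sum_i\E[\Flow(a_i,c_i)]\le(1+\alpha)\sum_i\E[\Flow(a_i,\tilde c_i)]+\alpha R .
\end{equation}

\paragraph{Deposits}
Let $D_i$ be the unused future capacity of the pair $(\tilde a_i,\tilde c_i)$. Note that $D_i^{t+1}$ depends only on $w^{t+1..T}$. Fix $t$ and thin with $\kappa_i=\min\{1,D_i^{t+1}/a_i^t\}$. Again $(v^t,y)$ is independent of $w^t$.

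This time condition on $\mathcal H_i=(v_i^{1..t},\omega_i,w)$, which determines $D_i^{t+1}$, $a_i^t$ and $u_i^t(v_i^t,w^t_{-i})$. Then $\E[Y_i\mid\mathcal H_i]=\min\{a_i^t,D_i^{t+1}\}$, and so
\[
\E[\min\{Y_i,u_i^t(v_i^t,w_{-i}^t)\}]\le\E[\min\{D_i^{t+1},u_i^t(v_i^t,w^t_{-i})\}]=\E[\min\{D_i^{t+1},\tilde a_i^t\}].
\]
The equality holds because $(v_i^t,w_{-i}^t)$ and $w^t$ have the same distribution and are both independent of $D_i^{t+1}$. Hence \eqref{eq:cover} gives
\[
\sum_i\E[\min\{a_i^t,D_i^{t+1}\}]\le\alpha\Big(\Rev(M^t)+\sum_i\E[\min\{\tilde a_i^t,D_i^{t+1}\}]\Big).
\]
Summing over $t$ and using Lemma~\ref{lem:flow}, we get $\sum_i\E[\Flow(a_i,\tilde c_i)]\le(1+\alpha)Q+\alpha R$. Substituting into \eqref{eq:step1} completes the proof.
\end{proof}

\subsection{Summary}

We can now state the result in full.

\begin{theorem}[Formal]\label{thm:formal}
Fix either regime. Suppose that every stage has prophet constant $\alpha$, and that $S^t$ is truthful with $\Rev(S^t)\ge\SRev^t/\beta$. Let $M^t$ be an $\alpha$-cover of stage $t$, and put
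\[
K=\beta+2(1+\alpha)^2,\qquad f=(1+\alpha)^2/K .
\]
Then $\Bank(S,M,f)$ is a non-clairvoyant $K$-approximation.
\end{theorem}

\begin{proof}
The covers exist by Lemma~\ref{lem:cover}. Lemmas~\ref{lem:upper} and~\ref{lem:compare} give $\OPT\le\Static+(1+\alpha)^2(R+Q)$. Since $1-2f=\beta/K$, Lemma~\ref{lem:bank} shows that the revenue is at least $1/K$ times the right side.
\end{proof}

Appendix~\ref{app:prophet} verifies that combinatorial auctions have prophet constant $2$ for XOS valuations and $6$ for subadditive valuations.\footnote{\citet{kmrs2026} recently gave a prophet inequality with ratio $4$ for subadditive valuations. We do not use it. A ratio of $4$ in the sense of Definition~\ref{def:prophet} would lower $99$ to $51$.} Taking $\beta=1$ gives our main result.

\begin{corollary}\label{cor:main}
In either regime, and for any number of buyers, items and periods, there is a non-clairvoyant $99$-approximation for subadditive valuations and a non-clairvoyant $19$-approximation for XOS valuations.
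\end{corollary}

The two regimes can also be combined. For valuations that are XOS over independent items, \citet{cz2017} give a dominant-strategy, ex-post individually rational auction that earns a constant fraction of the optimal Bayesian static revenue. With that auction as $S^t$, the mechanism $\Bank$ is non-clairvoyant in the dominant regime and earns a constant fraction of the \emph{Bayesian} $\OPT$.

For gross substitutes, the VCG auction is a better base auction. The proof is in Appendix~\ref{app:gs}.

\begin{proposition}\label{prop:gs}
In the dominant regime there is a non-clairvoyant $4$-approximation for gross substitutes valuations.
\end{proposition}

\section{A Tight Bound for General Valuations}\label{sec:general}

With complements, the prophet constant can be large. We show that a loss is then unavoidable, and we determine it up to lower-order terms.

\begin{theorem}\label{thm:general}
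The following hold in either regime.
\begin{enumerate}\itemsep0em
\item[(a)] For arbitrary stages with $n$ buyers, there is a non-clairvoyant mechanism with ratio $\ln n+\ln\ln n+O(1)$.
\item[(b)] Every non-clairvoyant mechanism has ratio at least $\ln n-O(\log\log n)$, even for two periods of combinatorial auctions with single-minded buyers.
\end{enumerate}
\end{theorem}

We begin with the idea behind (a). Very high values are rare, so the base auction can let every buyer deposit them with little conflict. All lower values are charged to static revenue, at a logarithmic cost.

Fix a stage and $\gamma\in(0,1/2]$. Let $\hat v_i=\max_{x\in X}v_i(x_i)$, and let $r\ge0$ be the smallest number with $\sum_i\Pr[\hat v_i>r]\le\gamma$. The base auction visits the buyers in order. The first buyer with $\hat v_i>r$ receives his favorite outcome and pays $r$, and everybody else gets $\varnothing$. This is truthful in the dominant regime. Define
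\[
g_i=(\hat v_i-r)^+,\qquad \bar g_i=\E[g_i],\qquad
\Body=\E\Big[\max_{x\in X}\sum_i\min\{v_i(x_i),r\}\Big].
\]

\begin{lemma}\label{lem:body}
We have $\gamma r\le2\,\SRev$ and $\Body\le\big(3+\frac{\ln(2n/\gamma)}{1-\gamma}\big)\SRev$.
\end{lemma}

\begin{lemma}\label{lem:tail}
For these base auctions, with $a_i$ and $c_i$ as in \eqref{eq:ac},
\[
\sum_i\E[\Flow(a_i,c_i)]\le\frac{Q}{(1-\gamma)^2}+\sum_t(\Body^t+\gamma r^t).
\]
\end{lemma}

The proofs are in Appendix~\ref{app:general}.

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Let $\Lambda=6+\ln(2n/\gamma)/(1-\gamma)$. Lemmas~\ref{lem:upper}, \ref{lem:body} and~\ref{lem:tail} give $\OPT\le\Lambda\,\Static+Q/(1-\gamma)^2$. Let $K=\Lambda+2/(1-\gamma)^2$, let $f=1/(K(1-\gamma)^2)$, and take optimal $S^t$. By Lemma~\ref{lem:bank} the revenue is at least $\OPT/K$. For $n\ge8$, the choice $\gamma=1/\ln n$ gives $K=\ln n+\ln\ln n+O(1)$. For smaller $n$ take $\gamma=1/2$.
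\end{proof}

For (b), the seller must favor one of several rival groups before she learns which group can pay her back. The instance combines the group constraint of \citet{bik2007} with the equal-revenue example of \citet{pppr2016}.

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Let $\mathrm{ER}(H)$ be the distribution on $\{1,\dots,H\}$ with $\Pr[v\ge j]=1/j$. Its mean is $h(H)=\sum_{j\le H}1/j$, and its second moment is at most $2H$.

\paragraph{Instances}
Fix $\ell,H\ge2$ and put $k=\ell^2H$. There are $\ell$ groups of $k$ buyers; any further buyers have value zero. In period~1 there is one item for each pair of buyers from different groups. Each buyer needs all the items that name him, and his value for them is drawn from $\mathrm{ER}(H)$. So the buyers who are served always lie in one group.

In period~2 each buyer wants a separate item. There are $\ell$ instances, which differ only in the priors of this period. In instance $j$, the values in group $j$ are $1/\ell$ times draws from $\mathrm{ER}(H')$, and all other values are zero. We choose $H'$ so that the mean $\mu=h(H')/\ell$ is at least $H$.

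\paragraph{Clairvoyant revenue}
In instance $j$, serve group $j$ in period~1 and charge each member his report. In period~2 serve him for free with probability equal to that report divided by $\mu$. His expected utility does not depend on his reports, and his utility under truthful reporting is never negative. Hence $\OPT\ge k\,h(H)$.

\paragraph{Static revenue}
Consider a buyer with prior $\mathrm{ER}(H)$ in a truthful mechanism, with interim allocation $\chi$ and interim utility $\psi$. From $\psi(1)\ge0$ and $\psi(j+1)\ge\psi(j)+\chi(j)$ we get $\E[\psi]\ge\sum_{j<H}\chi(j)/(j+1)$. His expected value is $\sum_{j<H}\chi(j)/(j+1)+\chi(H)$. So he pays at most
\[
\chi(H)=H\cdot\Pr[\text{he has value $H$ and is served}]
\]
in expectation. Applied to $H'$ and rescaled, this gives $\SRev^2\le k/\ell$.

For i.i.d.\ variables we have $\E[\max_{j\le\ell}Z_j]\le\E[Z_1]+\sqrt{\ell\operatorname{Var}Z_1}$. Letting $Z_j$ count the buyers of value $H$ in group $j$ gives $\SRev^1\le k+\sqrt{\ell kH}=k+k/\sqrt\ell$. Letting $Z_j$ be the total value of group $j$ shows that the expected welfare in period~1 is at most $k\,h(H)+\sqrt{2\ell kH}\le k(h(H)+1)$.

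\paragraph{Non-clairvoyant revenue}
A non-clairvoyant mechanism uses the same first-period allocation in all instances. So some group $j$ receives expected value at most $k(h(H)+1)/\ell$ in period~1. For $T=2$ we have $\Flow(a_i,c_i)=\min\{a_i^1,c_i^2\}$, and in instance $j$ this is zero outside group $j$. By Lemma~\ref{lem:upper}, the revenue in that instance is at most
\[
k\Big(1+\frac1{\sqrt\ell}+\frac{h(H)+2}{\ell}\Big).
\]
Take $\ell=\lceil\ln^2n\rceil$ and $H=\lfloor n/\ell^3\rfloor$. The bound becomes $k(1+O(1/\ln n))$, while $h(H)\ge\ln n-O(\log\log n)$.
\end{proof}

These stages have prophet constant $\ell$, since an online algorithm can serve a uniformly random group. With $\ell$ fixed and $H\to\infty$, the lower bound tends to $\ell$. So the dependence on $\alpha$ in Theorem~\ref{thm:formal} must be at least linear. We do not know whether it must be quadratic.

\appendix

\section{Missing Proofs}

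\subsection{Proof of Lemma~\ref{lem:flow} and Lemma~\ref{lem:bank}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Let $\sigma^t=\min\{c^t,B^{t-1}\}$. Unrolling the recursion gives $\sum_{t<\tau}a^t=\sum_{t<\tau}\sigma^t+B^{\tau-1}$ for every $\tau$. Since $\sigma^\tau\le B^{\tau-1}$ and $\sigma^t\le c^t$, every cut of $(a,c)$ is at least $\sum_t\sigma^t$.

Now let $\tau$ be the last period with $B^{\tau-1}\le\hat c^\tau$. It exists because $B^0=0$. The cut of $(a,\hat c)$ at $\tau$ equals
\[
\sum_{t<\tau}\sigma^t+\sum_{t\ge\tau}\min\{\hat c^t,B^{t-1}\}.
\]
Taking $\hat c=c$ gives $\Flow(a,c)=\sum_t\sigma^t$, and general $\hat c$ gives the first inequality. Reversing time and exchanging deposits with capacities leaves $\Flow$ unchanged and turns $B$ into $D$. This gives the other two claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bank}]
The outcome is feasible by downward closure. The utility of buyer $i$ in period $t$ is $1-2f$ times his utility in $S^t$, plus $f(1+\theta_i)$ times his utility in $M^t$, minus the fee $f\theta_i\bar u_i^t$. Neither $\theta_i$ nor the fee depends on his current report. So truthful reporting maximizes his utility in the current period, in the sense in which $S^t$ is truthful.

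If he reports truthfully, the expectation of this utility over $v_i^t$ is $1-2f$ times his expected utility in $S^t$, plus $f\bar u_i^t(v_{-i}^t)$. This does not depend on any earlier report. So his report never affects his expected utility in later periods, and \eqref{eq:dic} holds.

His truthful utility in period $t$ is at least $f(u_i^t-\min\{b_i,\bar u_i^t\})$, which is $f$ times the change in $b_i$. Balances start at zero and stay nonnegative, so \eqref{eq:ir} holds after every period.

The first step of the mechanism earns $(1-2f)\sum_t\Rev(S^t)+fR$, and the payments in the second step are nonnegative. The sequence $b_i$ is the balance of the pair $(u_i,\bar u_i)$. By Lemma~\ref{lem:flow}, the fees of buyer $i$ add up to $f\,\Flow(u_i,\bar u_i)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gs}}\label{app:gs}

\begin{proof}
Let $M^t$ be the VCG auction. For gross substitutes its payoffs are in the core \citep{am2002}. That is, at every type profile, the maximum welfare of any set of buyers is at most the VCG revenue plus the VCG utilities of that set. Apply this to the buyers with $v_i(z_i)>u_i(v)$. It shows that $\sum_i(v_i(z_i)-u_i(v))^+$ is at most the VCG revenue at $v$, for every $z\in X$.

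Let $e_i^t$ be the expectation of $(v_i^t(z_i)-u_i^t(v^t))^+$ when $z$ is drawn from the benchmark's lottery $x^t$. Let $\bar e_i^t$ be the expectation of $e_i^t$ over $v_i^t$. In the dominant regime, $a_i^t\le u_i^t+e_i^t$ and $c_i^t\le\bar u_i^t+\bar e_i^t$. Therefore
\[
\Flow(a_i,c_i)\le\Flow(u_i,\bar u_i)+\sum_t(e_i^t+\bar e_i^t),
\]
and Lemma~\ref{lem:upper} gives $\OPT\le\Static+Q+2R$. With $f=1/4$ and optimal $S^t$, the revenue is at least $\Static/2+(R+Q)/4$. This is at least $\OPT/4$ because $R\le\Static$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:body} and Lemma~\ref{lem:tail}}\label{app:general}

\begin{proof}[Proof of Lemma~\ref{lem:body}]
Both claims are trivial if $r=0$, so let $r>0$. By minimality of $r$ we have $\sum_i\Pr[\hat v_i\ge r]>\gamma$. Selling to the first buyer with $\hat v_i\ge r$ at price $r$ earns at least $r(1-e^{-\gamma})\ge\gamma r/2$. This proves the first claim and shows that $\SRev>0$.

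For the second we integrate over a reserve price, as is usual for logarithmic revenue bounds \citep{bbm2008}. For $\rho\ge0$ let
\[
W_\rho(v)=\max_{x\in X}\sum_i\big(v_i(x_i)-\rho\,\one[x_i\ne\varnothing]\big),
\]
and let $k_\rho(v)$ be the number of buyers served by a maximizer. The function $\rho\mapsto W_\rho(v)$ is piecewise linear, with slope $-k_\rho(v)$ away from its breakpoints. Consider the VCG auction for this objective, in which a buyer pays his externality, plus $\rho$ if he is served. It is truthful by downward closure, so $\rho\,\E[k_\rho]\le\SRev$.

Let $N$ be the event that $\hat v_i\le r$ for all $i$. Then $\Pr[N]\ge1-\gamma$, and $W_r=0$ on $N$. Hence
\[
\E[W_0\mid N]=\int_0^r\E[k_\rho\mid N]\,d\rho
\le\int_0^r\min\Big\{n,\frac{\SRev}{(1-\gamma)\rho}\Big\}d\rho
\le\SRev+\frac{\ln(2n/\gamma)}{1-\gamma}\SRev ,
\]
where we split the integral at $\SRev/n$ and used $r\le2\,\SRev/\gamma$.

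Buyers with $\hat v_i>r$ contribute at most $\gamma r\le2\,\SRev$ to $\Body$. Redraw the type of each such buyer from his prior conditioned on $\hat v_i\le r$. The new profile is distributed as $v$ given $N$, and its optimal welfare is at least the contribution of the remaining buyers. So $\Body\le2\,\SRev+\E[W_0\mid N]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $e_i^t=\E_i^t[\min\{v_i^t(z_i),r^t\}]$, where $z$ is drawn from $x^t$, and let $\bar e_i^t=\E_i^{t-1}[e_i^t]$. Both lie in $[0,r^t]$, and $\sum_i\E[\bar e_i^t]\le\Body^t$. Also $a_i^t\le g_i^t+e_i^t$ and $c_i^t\le\bar g_i^t+\bar e_i^t$.

Fix $i$, and let $\tau$ be the first minimum cut of $(g_i,\bar g_i)$. Then
\[
\Flow(a_i,c_i)\le\Flow(g_i,\bar g_i)+\sum_t\big(\one[t<\tau]\,e_i^t+\one[t>\tau]\,\bar e_i^t\big).
\]
Let $\tau_t$ be the first minimum cut after $g_i^t$ is replaced by $0$. It does not depend on $v_i^t$, and it equals $\tau$ unless $\hat v_i^t>r^t$. So the $t$-th summand is at most
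\[
\one[t<\tau_t]\,e_i^t+\one[t>\tau_t]\,\bar e_i^t+r^t\,\one[\hat v_i^t>r^t].
\]
Integrating over $v_i^t$ first replaces $e_i^t$ by $\bar e_i^t$. The expectation is therefore at most $\E[\bar e_i^t]+r^t\Pr[\hat v_i^t>r^t]$. Summed over $i$, this is at most $\Body^t+\gamma r^t$.

It remains to show that $\E[\Flow(u_i,\bar u_i)]\ge(1-\gamma)^2\E[\Flow(g_i,\bar g_i)]$. Let $I^t$ indicate that the base auction of period $t$ reaches buyer $i$. Then $u_i^t=I^tg_i^t$ and $\bar u_i^t=I^t\bar g_i^t$. The $I^t$ are independent of each other and of his types, and each has mean at least $1-\gamma$.

In the queue for $(g_i,\bar g_i)$, attribute each amount spent to earlier deposits, oldest first. This gives numbers $\phi_{st}\ge0$ for $s<t$ that depend only on his types and satisfy
\[
\sum_t\phi_{st}\le g_i^s,\qquad\sum_s\phi_{st}\le\bar g_i^t,\qquad\sum_{s<t}\phi_{st}=\Flow(g_i,\bar g_i).
\]
For any cut $\tau$, each pair $s<t$ has $s<\tau$ or $t>\tau$. Hence $\Flow(u_i,\bar u_i)\ge\sum_{s<t}\phi_{st}I^sI^t$, and taking expectations finishes the proof.
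\end{proof}

\section{Prophet Constants}\label{app:prophet}

The two bounds below are known prophet inequalities. We give the proofs because Definition~\ref{def:prophet} needs the ex-ante benchmark and capped valuations. Fix an allocation rule $y$ for a combinatorial auction with $m$ items. Note that $\sum_i\Pr[j\in y_i]\le1$ for every item $j$.

\paragraph{XOS valuations have prophet constant 2}
This ratio is due to \citet{fgl2015}, and we use the rounding of \citet{alaei2014}. When buyer $i$ arrives, give him each unallocated item $j\in y_i$ with probability $1/(2-\sum_{i'<i}\Pr[j\in y_{i'}])$. By induction, item $j$ is unallocated at that time with probability $1-\frac12\sum_{i'<i}\Pr[j\in y_{i'}]$, independently of $(v_i,y_i)$. So, given $(v_i,y_i)$, he receives each item of $y_i$ with probability exactly $1/2$. Using the additive function that supports $v_i$ at $y_i$, we get $\E[v_i(z_i)]\ge\E[Y_i]/2$. The cap never binds because $z_i\subseteq y_i$.

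\paragraph{Subadditive valuations have prophet constant 6}
This is the argument of \citet{cc2023}. Let $\tilde v_i=\min\{v_i,Y_i\}$. It is monotone and subadditive, and $\tilde v_i(y_i)=Y_i$. Fix $\delta>0$ and an integer $C$ such that $C\delta$ bounds all values.

A \emph{score rule} assigns to each buyer $i$ and each pair $(v_i,y_i)$ a distribution over vectors $s_i\in\{0,\delta,\dots,(C+1)\delta\}^m$. Given a score rule, let $P$ be the coordinatewise maximum of the scores of $n$ independently drawn buyers. Let $P^{(1)},P^{(2)},P^{(3)}$ be copies of $P$, independent of each other and of the buyers' own scores. Define the payoff of a vector $s$ for the pair $(v_i,y_i)$ as
\[
\E[\tilde v_i(W(s))]-\sum_js_j,\qquad\text{where}\quad W(s)=\{j:s_j>\max\{P_j^{(1)},P_j^{(2)}\}\}.
\]
Payoffs are continuous in the score rule. By Kakutani's theorem there is a score rule that uses only payoff-maximizing vectors. The zero vector has payoff $0$, so every coordinate used is at most $C\delta$.

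The pair $(v_i,y_i)$ could instead score $P_j^{(3)}+\delta$ on each $j\in y_i$ and zero elsewhere. It would then win every item of $y_i$ on which $P^{(3)}$ is a largest of the three copies. The three sets of this form cover $y_i$ and have the same distribution, so the expected value won is at least $Y_i/3$. Therefore
\[
\sum_i\E[\tilde v_i(W(s_i))]-\sum_{i,j}\E[s_{ij}]\ \ge\ \frac13\sum_i\E[Y_i]-\sum_j(\E[P_j]+\delta).
\]
Since $\sum_i\E[s_{ij}]\ge\E[P_j]$, we get $\sum_i\E[\tilde v_i(W(s_i))]\ge\frac13\sum_i\E[Y_i]-m\delta$.

The online algorithm samples $P^{(1)}$ in advance. When buyer $i$ arrives, it draws $s_i$ and gives him every unallocated item with $s_{ij}>P^{(1)}_j$. To analyze buyer $i$, form $P^{(2)}$ from the actual scores of buyers $1,\dots,i-1$ and fresh scores for buyers $i,\dots,n$. It is a copy of $P$, independent of $P^{(1)}$ and of $(v_i,y_i,s_i)$.

Buyer $i$ receives every item with $s_{ij}>P^{(1)}_j\ge P^{(2)}_j$. Exchanging the two copies gives a set with the same distribution, and the union of the two sets is $W(s_i)$. By monotonicity and subadditivity, $\E[\tilde v_i(z_i)]\ge\frac12\E[\tilde v_i(W(s_i))]$. So the optimal online value is at least $\frac16\sum_i\E[Y_i]-m\delta/2$. That value is attained and does not depend on $\delta$, so letting $\delta\to0$ proves the claim.

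\end{document}
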